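\documentclass[10pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\setlist{topsep=0.35em,itemsep=0.15em,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}

\title{{\Large\bf A short proof of the Erd\H{o}s Matching Conjecture\\ for large 4-uniform hypergraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou, Hu, and Liu showed, with the help of a computer, that for $s\ge6004$ and $n\ge4s+4$ an $n$-vertex $4$-uniform hypergraph without $s+1$ disjoint edges has at most
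\[
\max\left\{\binom{4s+3}{4},\ \binom n4-\binom{n-s}{4}\right\}
\]
edges. We give a short proof that can be checked by hand. It works whenever $n\ge4s+4$ and $n-s\ge6000$, and so for all $s\ge1999$. The only outside tool is shifting. The main step is an inequality on a $19$-vertex board, which we obtain by splitting the triples of the board into orbits of the Klein four-group and counting missing edges one orbit at a time.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} on $[n]=\{1,\dots,n\}$ is a family $\F\subseteq\binom{[n]}r$, whose members are called \emph{edges}. A \emph{matching} is a set of pairwise disjoint edges, and $\nu(\F)$ is the largest size of a matching in $\F$. One can force $\nu(\F)\le s$ by placing all edges inside a set of $rs+r-1$ vertices, or by making all edges meet a set of $s$ vertices. Erd\H{o}s predicted that nothing does better.

\begin{conjecture}[EMC, Erd\H{o}s \cite{Erdos}]
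If $n\ge r(s+1)$ and $\F\subseteq\binom{[n]}r$ satisfies $\nu(\F)\le s$, then
\[
|\F|\le\max\left\{\binom{rs+r-1}{r},\ \binom nr-\binom{n-s}{r}\right\}.
\]
\end{conjecture}

Erd\H{o}s and Gallai \cite{EG} settled the case $r=2$. The case $r=3$ was solved for large $s$ by \L uczak and Mieczkowska \cite{LM} and in full by Frankl \cite{Frankl2017}; see \cite{FRR} for a shorter argument when $s\ge33$. For general $r$, the conjecture holds at $n=r(s+1)$ by a theorem of Kleitman \cite{Kleitman} and for $n\ge(2r-1)s+r$ by a theorem of Frankl \cite{Frankl2013}. For large $s$, the latter range was widened by Frankl and Kupavskii \cite{FK} and by Cao, Liu, and Zhang \cite{CLZ}. Recently Chi, Sun, and Wang \cite{CSW} proved the EMC for every fixed $r$ and all sufficiently large $s$. Their proof passes through a sharp tail inequality and a compactness argument, and it gives no numerical threshold for $s$.

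For $r=4$, Frankl, Lu, Ma, and Wu \cite{FLMW} treated $n\ge5s$ with $n$ large. Hou, Hu, and Liu \cite{HHL} then covered all $n\ge4s+4$ for $s\ge6004$. Their proof uses the case $r=3$, the theorem of \cite{Frankl2013}, $63$ linear programming certificates, and several exhaustive searches. According to \cite{BM}, a preprint of Babanskyy \cite{Babanskyy} claims a computer-assisted proof for $r=4$ and every $s$. Here we prove the theorem of Hou, Hu, and Liu, in a somewhat larger range, without a computer and without using any known case of the EMC. Write
\[
\alpha(s):=\binom{4s+3}4,\qquad \beta(n,s):=\binom n4-\binom{n-s}4 .
\]

\begin{theorem}\label{thm:main}
Let $s\ge0$ and $n\ge4s+4$ be integers with $n-s\ge6000$. If $\F\subseteq\binom{[n]}4$ and $\nu(\F)\le s$, then
\[
|\F|\le\max\{\alpha(s),\beta(n,s)\}.
\]
In particular, this bound holds for all $s\ge1999$ and $n\ge4s+4$.
\end{theorem}

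The framework of the proof is due to Frankl \cite{Frankl2017} and was also used in \cite{FRR,HHL}. It consists of the reductions in Section~\ref{sec:setup}, the simple count in Lemma~\ref{lem:27}, and the weights in Section~\ref{sec:layer2}. We follow \cite{HHL} in comparing small traces with missing edges on a $19$-vertex board, and we keep most of the terminology of that paper. The bounds of Lemma~\ref{lem:bounds} are also found there, the one for pairs in a sharper form. All these ingredients are proved below.

Three steps are new.
\begin{enumerate}[label=(\roman*)]
\item We count missing edges over a single class of four disjoint triples (Lemma~\ref{lem:class}). This replaces all the computer-assisted parts of \cite{HHL} and gives a stronger inequality, Theorem~\ref{thm:wide}. The count is in the spirit of Kleitman's averaging over partitions \cite{Kleitman} and of Frankl's use of nested links \cite{Frankl2013}.
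\item The slack in Theorem~\ref{thm:wide} absorbs all lower-order terms, except on boards of one special kind, which Lemma~\ref{lem:full} handles directly. This replaces the $15$- and $11$-vertex inequalities of \cite{HHL}.
\item A comparison of coefficients in Section~\ref{sec:proof} replaces the appeals to the case $r=3$ and to the theorem of \cite{Frankl2013}.
\end{enumerate}

\section{The $19$-board setup and proof strategy}\label{sec:setup}

We write $H+v$ for $H\cup\{v\}$, and we call sets of size $2$, $3$, $4$ \emph{pairs}, \emph{triples}, \emph{quads}. For sets of integers, $H'\preceq H$ means that there is a bijection $f\colon H\to H'$ with $f(v)\le v$ for all $v\in H$. A $4$-graph $\F$ on $[n]$ is \emph{stable} if every quad $H'\subseteq[n]$ with $H'\preceq H$ for some $H\in\F$ is an edge. By the standard shifting argument \cite{Frankl1987}, every $4$-graph on $[n]$ can be replaced by a stable one that has the same size and no larger matching number.

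\subsection{A minimal counterexample}

Suppose that Theorem~\ref{thm:main} fails, and fix a failing pair $(n,s)$ with $s$ as small as possible. Clearly $s\ge1$. For the rest of the paper, $\F$ is a stable $4$-graph on $[n]$ of maximum size subject to $\nu(\F)\le s$. Thus $|\F|>\max\{\alpha(s),\beta(n,s)\}$. Since no edge can be added, every quad outside $\F$ is disjoint from some $s$-matching of $\F$. We first check what is called property ONE in \cite{FRR,HHL}.

\begin{lemma}\label{lem:one}
Some $s$-matching of $\F$ avoids the vertex $1$.
\end{lemma}

\begin{proof}
Suppose not. The pair $(n-1,s-1)$ satisfies the hypotheses of Theorem~\ref{thm:main}, so the minimality of $s$ gives
\[
|\F|\le\binom{n-1}3+\max\{\alpha(s-1),\beta(n-1,s-1)\}.
\]
As $\binom{n-1}3+\beta(n-1,s-1)=\beta(n,s)$, the maximum must be $\alpha(s-1)$, and
\[
(s-1)\binom{4s-1}3=\alpha(s-1)>\beta(n-1,s-1)\ge(s-1)\binom{n-s}3 .
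\]
Hence $n\le5s-2$. But then
\[
\binom{n-1}3\le\binom{5s-3}3\le\Bigl(\frac32\Bigr)^3\binom{4s-1}3\le\sum_{i=-1}^{2}\binom{4s+i}3=\alpha(s)-\alpha(s-1),
\]
so $|\F|\le\alpha(s)$, a contradiction.
\end{proof}

\subsection{Traces and columns}

Let $K:=[4s+3]$ and $q:=n-(4s+3)\ge1$. A set $H\subseteq K$ with $|H|\le4$ is \emph{present} if it is the trace $F\cap K$ of some edge $F$, and \emph{missing} otherwise. The present quads are the edges inside $K$. Stability has two immediate consequences, which we often use without comment.
\begin{enumerate}[label=(S\arabic*)]
\item If $H$ is present and $H'\preceq H$, then $H'$ is present.
\item If $H$ is present and $H\subseteq H'\subseteq K$ with $|H'|\le4$, then $H'$ is present.
\end{enumerate}

Call a triple $S\subseteq K$ \emph{spare} if $1\in S$ and $K\setminus S$ can be partitioned into $s$ edges. By stability, a matching remains a matching when its vertices are moved, in order, to smaller vertices. So $\{1,4s+2,4s+3\}$ is spare by Lemma~\ref{lem:one}. For the same reason, a triple $S\subseteq K$ containing $1$ is spare as soon as some $s$-matching avoids it.

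Fix a spare triple $R=\{1<\gamma<\delta\}$ whose sum is as small as possible, and fix a partition of $K\setminus R$ into $s$ edges, called \emph{columns}. The $i$th smallest vertex of a column has \emph{level} $i$. Vertices of level $1$ or $2$ are \emph{low}.

\begin{lemma}\label{lem:trace}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are no $s+1$ pairwise disjoint present sets. In particular, no subset of $R$ is present.
\item Every present set has at least two vertices.
\item For every low vertex $v$, the quad $R+v$ is present.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Enlarge $s+1$ disjoint present sets to a partition of $[4s+4]$ into quads. By (S2), each part has a present intersection with $K$. So the parts inside $K$ are edges, and by stability so is the part containing $4s+4$. This contradicts $\nu(\F)\le s$. The second assertion follows because $R$ avoids the $s$ columns.

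(b) Otherwise (S2) and (S1) would make $\{1\}\subseteq R$ present.

(c) By (S1) we may assume that $v$ has level $2$ in its column $E$. If $\delta<v$, then $R+v\preceq E$. If $v<\delta$ and $R+v\notin\F$, then some $s$-matching avoids $R+v$. This makes $\{1,\gamma,v\}$ a spare triple with a smaller sum than $R$, which is impossible.
\end{proof}

Let $\cP$, $\cT$, $\cQ$ be the families of present pairs, present triples, and missing quads in $K$. By Lemma~\ref{lem:trace}(b),
\begin{equation}\label{eq:phi}
|\F|\le\varphi(q),\qquad\text{where}\quad \varphi(u):=\alpha(s)-|\cQ|+u|\cT|+\binom u2|\cP| .
\end{equation}

\subsection{The local board}

A \emph{board} is the $19$-vertex union of $R$ and four columns. We denote these columns by $A,B,C,D$, and their vertices of level $i$ by $a_i,b_i,c_i,d_i$. The \emph{spread} $z(H)$ of a set $H\subseteq K$ is the number of columns it meets, and $H$ is \emph{wide} if $z(H)=|H|$. On a given board, $P_z$, $T_z$, $Q_z$ are the families of present pairs, present triples, and missing quads of spread $z$. The wide ones are $P_2$, $T_3$, $Q_4$. Nearly every argument below ends with the following observation.

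\begin{lemma}\label{lem:cover}
Any four pairwise disjoint present subsets of $A\cup B\cup C\cup D$ cover all low vertices of these four columns.
\end{lemma}

\begin{proof}
If they avoid a low vertex $v$, then together with $R+v$ and the other $s-4$ columns they contradict Lemma~\ref{lem:trace}(a).
\end{proof}

\paragraph{Proof strategy.}
The numbers $\alpha(s)$ and $\beta(n,s)$ cross near $q=0.479s$. The main task is to show that $\varphi(u)\le\alpha(s)$ for some $u$ slightly beyond this point. We do so board by board, treating wide sets in Section~\ref{sec:layer1} and the remaining sets in Section~\ref{sec:layer2}. Monotonicity then takes care of every $q$.

\section{Layer $1$: wide pairs and wide triples}\label{sec:layer1}

Fix a board. The goal of this section is the following inequality.

\begin{theorem}\label{thm:wide}
Every board satisfies $\frac12|T_3|+\frac13|P_2|\le|Q_4|$.
\end{theorem}

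Let $p(AB)$ be the number of present wide pairs in $A\cup B$, and let $t(ABC)$ be the number of present wide triples in $A\cup B\cup C$. All definitions and lemmas in this section apply to any labelling of the four columns.

\subsection{Classes of pairs and triples}

Let the group $\{\mathrm{id},(12)(34),(13)(24),(14)(23)\}$ permute the levels, acting in the same way on every column. The $16$ wide pairs in $A\cup B$ fall into $4$ orbits, the \emph{pair classes}, and each of these is a partition of $A\cup B$. The $64$ wide triples in $A\cup B\cup C$ fall into $16$ orbits, the \emph{triple classes}, and each of these is a partition of $A\cup B\cup C$. Deleting the vertices of $C$ turns a triple class into a pair class, and exactly four triple classes \emph{lie over} each pair class in this way.

\begin{lemma}\label{lem:bounds}
One of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
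\item Each triple class on $A\cup B\cup C$ has at most two present triples.
\item The present wide triples in $A\cup B\cup C$ are exactly the $27$ that avoid $a_4,b_4,c_4$.
\end{enumerate}
In particular, $t(ABC)\le32$. Moreover, $p(AB)\le6$.
\end{lemma}

\begin{proof}
Suppose that three triples of one class are present. Lemma~\ref{lem:cover}, applied to them and $D$, shows that the fourth triple of the class has no low vertex. Its image under $(12)(34)$ has no low vertex either, and is one of the three present triples. Hence $\{a_3,b_3,c_3\}$ is present, and so are all $27$ triples in (ii). If a present wide triple in $A\cup B\cup C$ contained $c_4$, then
\[
\{a_1,b_1,c_4\},\quad\{a_2,b_2,c_1\},\quad\{a_3,b_3,c_3\},\quad D
\]
would be disjoint present sets avoiding $c_2$. The same argument excludes $a_4$ and $b_4$, so (ii) holds.

Similarly, two present pairs of one class, together with $C$ and $D$, must cover $a_1,a_2,b_1,b_2$. So the classes of $\{a_1,b_1\}$ and $\{a_1,b_2\}$ have at most two present pairs each. The other two classes contain no pair of low vertices, and have at most one present pair each.
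\end{proof}

\begin{lemma}\label{lem:27}
If some wide pair or wide triple of the board is present, then $|Q_4|\ge27$.
\end{lemma}

\begin{proof}
By (S2) we may assume that a wide triple $Y\subseteq A\cup B\cup C$ is present. Delete $Y+d_1$ from the four columns, and partition the remaining $12$ vertices uniformly at random into three wide quads. By Lemma~\ref{lem:cover}, one of the three is always missing. So at least a third of the $81$ wide quads on these vertices are missing.
\end{proof}

\subsection{Missing quads over one class}

For a triple class $\cY$ on $A\cup B\cup C$, let $m(\cY)$ be the number of missing quads $Y+d$ with $Y\in\cY$ and $d\in D$. These numbers add up to $|Q_4|$.

\begin{lemma}\label{lem:class}
Let $\cY$ be a triple class on $A\cup B\cup C$ with exactly $k\ge1$ present triples.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $m(\cY)\ge\min\{k,2\}+2$. In particular, $m(\cY)\ge2k$ if $k\le2$.
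\item Suppose that $k\le2$ and $c_4<d_4$. If exactly $j$ triples of $\cY$ consist of a present pair in $A\cup B$ and a low vertex of $C$, then $m(\cY)\ge k+2+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cY=\{Y_1,Y_2,Y_3,Y_4\}$, and let $r_i$ be the number of $d\in D$ for which $Y_i+d$ is present. By (S1), the quad $Y_i+d_\ell$ is present if and only if $\ell\le r_i$. By (S2), a present $Y_i$ has $r_i=4$. Order the triples so that $r_1\ge r_2\ge r_3\ge r_4$, with the present triples first. Then
\[
m(\cY)=12-r_2-r_3-r_4 .
\]

(a) The disjoint sets $Y_1$, $Y_2+d_4$, $Y_3+d_3$, $Y_4+d_1$ avoid $d_2$, so by Lemma~\ref{lem:cover} one of them is missing. Thus $r_2\le3$, $r_3\le2$, or $r_4=0$. In the first case $k=1$ and $m(\cY)\ge3$. In the other two cases $m(\cY)\ge4$.

(b) The $j$ triples in question are present, so $j\le k$, and we may list them first. By (a) we may assume that $j\ge1$. Write $Y_1=H+v$, where $H$ is a present pair and $v\in\{c_1,c_2\}$. The disjoint sets $H$, $Y_2+d_3$, $Y_3+d_2$, $Y_4+d_1$ avoid $v$. Hence $r_2\le2$, $r_3\le1$, or $r_4=0$. In the first two cases $m(\cY)\ge6\ge k+2+j$. So assume that $r_4=0$. Then
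\[
m(\cY)\ge8-r_3\ge4,
\]
which settles $k=1$. For $k=2$ it suffices to show that $r_3\le4-j$. Let $c$ be the vertex of $Y_4$ in $C$, and note that $c\le c_4<d_4$.

If $r_3=4$, then
\[
H,\quad Y_2,\quad Y_3+d_4,\quad\{c,d_1,d_2,d_3\}
\]
are disjoint and avoid $v$. They are all present, the last because it is $\preceq D$. This contradicts Lemma~\ref{lem:cover}, so $r_3\le3$.

Finally, suppose that $j=2$ and $r_3=3$. Then $Y_1\cup Y_2$ consists of $c_1$, $c_2$ and two present pairs $H,H'$. The sets
\[
H,\quad H',\quad Y_3+d_3,\quad\{c_1,c,d_1,d_2\}
\]
are disjoint and avoid $c_2$. The last one is $\preceq D$ if $c_1<d_3$, and $\preceq C$ if $d_3<c_1$. So all four are present, which again contradicts Lemma~\ref{lem:cover}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wide}}

We show that
\begin{equation}\label{eq:AB}
|Q_4|\ge t(ABC)+t(ABD)+2p(AB).
\end{equation}
Adding \eqref{eq:AB} over the six choices of $\{A,B\}$ gives $6|Q_4|\ge3|T_3|+2|P_2|$, as required.

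\medskip\noindent\textbf{Case 1: $p(AB)=0$.}
By symmetry it suffices to prove $|Q_4|\ge2t(ABC)$. In case (i) of Lemma~\ref{lem:bounds}, this follows by adding Lemma~\ref{lem:class}(a) over the triple classes. In case (ii), each of the $16$ classes has a triple avoiding $a_4,b_4,c_4$, so $k\ge1$ for every class. The class of $\{a_4,b_4,c_4\}$ has $k=3$, and all others have $k\le2$. Lemma~\ref{lem:class}(a) now gives $|Q_4|\ge26+2\cdot16>2\cdot27$.

\medskip\noindent\textbf{Case 2: $p(AB)\ge1$.}
By (S2), the triples $\{a_1,b_1,c_4\}$ and $\{a_1,b_1,d_4\}$ are present. So case (i) of Lemma~\ref{lem:bounds} holds on both $A\cup B\cup C$ and $A\cup B\cup D$. Since \eqref{eq:AB} is symmetric in $C$ and $D$, we may assume that $c_4<d_4$.

Fix a pair class $\Pi$ on $A\cup B$. Let $p$ be the number of present pairs in $\Pi$, and let $m$ be the number of missing wide quads containing a member of $\Pi$. Let $t_C$ be the number of present triples $H+c$ with $H\in\Pi$ and $c\in C$, and define $t_D$ in the same way. Four triple classes on $A\cup B\cup D$ lie over $\Pi$, so $t_D\le8$. We claim that
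\[
m\ge t_C+t_D+2p.
\]
If $p=0$, apply Lemma~\ref{lem:class}(a) to the triple classes over $\Pi$, first on $A\cup B\cup C$ and then on $A\cup B\cup D$. This gives $m\ge2t_C$ and $m\ge2t_D$, and the claim follows. If $p\ge1$, then each of the four triple classes over $\Pi$ on $A\cup B\cup C$ has a present triple. Their values of $k$ add up to $t_C$, and their values of $j$ add up to $2p$. Hence Lemma~\ref{lem:class}(b) gives
\[
m\ge t_C+8+2p\ge t_C+t_D+2p .
\]
Adding the claim over the four pair classes proves \eqref{eq:AB}.\qed

\section{Layer $2$: sets of smaller spread}\label{sec:layer2}

In this section we account for the sets that are not wide and prove the following global estimate.

\begin{theorem}\label{thm:global}
If $s\ge1000$ and $u$ is an integer with $0\le u\le0.485(s-3)$, then $\varphi(u)\le\alpha(s)$.
\end{theorem}

One missing wide quad will leave enough slack to pay for all pairs and triples of smaller spread on its board. The next lemma describes the boards that have no such quad.

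\begin{lemma}\label{lem:full}
If a board has $Q_4=\emptyset$, then either it contains no present pair or triple, or $|Q_3|\ge256$ and $|T_2|\le192$.
\end{lemma}

\begin{proof}
Recall that $\delta=\max R$. We consider the $256$ quads $Y+\delta$, where $Y$ is a wide triple of the board.

Suppose first that one of them is present, say with $Y\subseteq A\cup B\cup C$. After deleting $Y+d_1$ from the four columns, the remaining vertices split into three wide quads, all of them present. Together with $Y+\delta$ and the other columns, these show that $\{1,\gamma,d_1\}$ is spare. The choice of $R$ therefore gives $\delta<d_1$. Now the largest vertex of $\{\delta,b_1,c_1,d_1\}$ is the smallest vertex of some column $E$, so this quad is $\preceq E$ and is present. Repeating the argument with $\{b_1,c_1,d_1\}$ in place of $Y$ gives $\delta<a_1$. Likewise $\delta<b_1$ and $\delta<c_1$. Thus $R\preceq H$ for every triple $H$ of the board. Since $R$ is missing, the board has no present triple, and by (S2) no present pair.

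Now suppose that all $256$ quads are missing, so that $|Q_3|\ge256$. No present triple has two vertices in one column of the board and its third vertex in another. Indeed, by (S1) and symmetry we could take such a triple to be $\{a_1,a_2,b_1\}$, and we could assume that $c_2<d_2$. Then $\{c_1,c_2,d_1,d_2\}\preceq D$, so
\[
\{a_1,a_2,b_1\},\quad\{a_3,b_3,c_3,d_3\},\quad\{a_4,b_4,c_4,d_4\},\quad\{c_1,c_2,d_1,d_2\}
\]
would be disjoint present sets avoiding $b_2$, contrary to Lemma~\ref{lem:cover}. Hence every member of $T_2$ consists of one of the $96$ wide pairs and a vertex of $R$. By (S2), this vertex is not $\delta$. So $|T_2|\le2\cdot96$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
A set of spread $z$ lies in exactly $\binom{s-z}{4-z}$ boards. For $H\subseteq K$ with $2\le|H|\le4$, put
\[
w(H):=\binom u{4-|H|}\Big/\binom{s-z(H)}{4-z(H)} .
\]
We show that on each board the total weight of the present pairs and triples is at most the total weight of the missing quads. Adding over all boards then gives $u|\cT|+\binom u2|\cP|\le|\cQ|$, which is the theorem.

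The members of $Q_4$ have weight $1$, and those of $Q_3$ have weight $1/(s-3)$. No present set has spread $0$, by Lemma~\ref{lem:trace}(a). For the other present pairs and triples, $u\le0.485(s-3)$ gives the following bounds.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|ccccc}
\text{family}&T_3&P_2&T_2&P_1&T_1\\\hline
\text{weight of a member at most}&0.485&\frac14&\frac1{s-2}&\frac3{4(s-2)}&\frac3{(s-1)(s-2)}
\end{array}
\]
Counting all sets of each type, we have
\[
|T_2|\le6\,(2\cdot6\cdot4+3\cdot16)=576,\qquad |P_1|\le4\left(\tbinom72-3\right)=72,\qquad |T_1|\le4\left(\tbinom73-1\right)=136 .
\]
As $s\ge1000$, the total weight of $T_2\cup P_1\cup T_1$ is at most
\begin{equation}\label{eq:lower}
\frac{|T_2|+55}{s-2}\le\frac{631}{998}<0.81 .
\end{equation}

Suppose that $Q_4\ne\emptyset$. If $T_3\cup P_2=\emptyset$, we are done by \eqref{eq:lower}. Otherwise $|Q_4|\ge27$ by Lemma~\ref{lem:27}, and Theorem~\ref{thm:wide} bounds the weight of $T_3\cup P_2$ by
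\[
0.97\left(\tfrac12|T_3|+\tfrac13|P_2|\right)\le0.97\,|Q_4|\le|Q_4|-0.81 .
\]
Adding \eqref{eq:lower} finishes this case.

Suppose that $Q_4=\emptyset$. Then $T_3\cup P_2=\emptyset$ by Lemma~\ref{lem:27}. By Lemma~\ref{lem:full}, either there is nothing to prove, or the left side of \eqref{eq:lower} is at most $247/(s-2)$ while $Q_3$ has weight at least $256/(s-3)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We show that $|\F|\le\max\{\alpha(s),\beta(n,s)\}$, contradicting the choice of $\F$.

If $s<30$, a crude count suffices. Every edge contains a pair of $K$ by Lemma~\ref{lem:trace}(b), and $n\ge6000$. Hence
\[
|\F|\le\binom{4s+3}2\binom n2\le\frac{21}2s^2n^2\le\frac{s\,(0.99n)^3}6\le s\binom{n-s}3\le\beta(n,s).
\]

From now on let $s\ge30$. By Lemma~\ref{lem:bounds}, any three columns span at least $32$ missing wide triples, and any two columns span at least $10$ missing wide pairs. Also
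\[
32\binom s3\ge\binom{3s+3}3\qquad\text{and}\qquad10\binom s2\ge\binom{3s+3}2 .
\]
Indeed, at $s=30$ these read $129920\ge129766$ and $4350\ge4278$, and in both the ratio of the left side to the right side increases with $s$. Therefore the numbers
\[
\kappa_1:=\binom{4s+3}3-\binom{3s+3}3-|\cT|,\qquad \kappa_2:=\binom{4s+3}2-\binom{3s+3}2-|\cP|
\]
are nonnegative. For integers $u\ge0$, let $g(u):=\beta(4s+3+u,s)-\varphi(u)$. Vandermonde's identity gives
\begin{equation}\label{eq:g}
g(u)=|\cQ|-\binom{3s+3}4+\kappa_1u+\kappa_2\binom u2+s\binom u3 .
\end{equation}
So both $g$ and $\varphi$ are nondecreasing. By \eqref{eq:phi}, it suffices to prove that $g(q)\ge0$ or $\varphi(q)\le\alpha(s)$.

If $s\le999$, then $q=(n-s)-(3s+3)\ge3000\ge3s+3$, and \eqref{eq:g} yields
\[
g(q)\ge s\binom{3s+3}3-\binom{3s+3}4\ge0 .
\]

Finally, let $s\ge1000$ and put $u:=\lceil0.482s\rceil$. Then $u\le0.485(s-3)$, so $\varphi(u)\le\alpha(s)$ by Theorem~\ref{thm:global}. On the other hand,
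\[
24\,\beta(4s+3+u,s)=24\sum_{i=3s+u+1}^{4s+u}\binom{i+2}3\ge\int_{3s+u}^{4s+u}4x^3\,dx\ge(4.482^4-3.482^4)s^4>256.5\,s^4,
\]
whereas the AM--GM inequality gives $24\,\alpha(s)\le(4s+1.5)^4\le4.0015^4s^4<256.5\,s^4$. Thus $g(u)\ge0$. If $q\le u$, then $\varphi(q)\le\varphi(u)\le\alpha(s)$. If $q>u$, then $g(q)\ge g(u)\ge0$. This proves the bound.

The last assertion of the theorem follows because $s\ge1999$ and $n\ge4s+4$ imply $n-s\ge3s+4>6000$.\qed

\end{document}
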